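\documentclass[12pt,british]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\so}{\lie{so}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Al}{\mathcal A}
\newcommand{\Nt}{\tilde\nabla}
\newcommand{\Rt}{\tilde R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Kundt and universal spacetimes]{Kundt and universal spacetimes\\
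via intrinsic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Riemannian metric whose scalar curvature invariants are all constant is
  locally homogeneous. Coley, Hervik and Pelavas conjectured that in
  Lorentzian signature the only other possibility is a degenerate Kundt
  metric, and proved this in dimensions three and four. We prove it in
  every dimension, with the Kundt structure defined locally on a dense open
  set. We then turn to universal spacetimes, which solve the vacuum
  equations of every polynomial curvature Lagrangian up to a cosmological
  term. We show that they are all Kundt, and that each has the invariants of
  a product of space forms of equal dimension and equal curvature. In
  particular, universal spacetimes of Weyl type II or D exist precisely when
  the dimension is not a prime.
\end{abstract}

\maketitle
\tableofcontents

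\section{Introduction}

The simplest local invariants of a metric are the functions obtained by
contracting products of the curvature tensor and its covariant derivatives.
Pr\"ufer, Tricerri and Vanhecke showed that a Riemannian metric for which
these functions are all constant is locally homogeneous~\cite{PTV}. This
fails in Lorentzian signature, because the Lorentz group has orbits that are
not closed. For example, all of the invariants vanish on the
infinite-dimensional family of pp-waves. These metrics belong to the
degenerate Kundt class: they are foliated by totally geodesic null
hypersurfaces whose normal line is aligned with the curvature and all of its
derivatives.

Coley, Hervik and Pelavas conjectured that this class accounts for every
such failure. Their conjecture has two forms. A spacetime with constant
invariants should be locally homogeneous or degenerate
Kundt~\cite{CHP:csi}, and a spacetime that can be deformed without changing
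its invariants should be degenerate Kundt~\cite{CHP:char,CHP:higher}. They
treated dimensions three and four by a case analysis of the curvature
tensor~\cite{CHP:three,CHP:four,CHP:char}. In arbitrary dimension the case
of vanishing invariants is known~\cite{CMPP}, and Hervik proved that
curvature tensors not characterised by their invariants have a common
aligned null line~\cite{Hervik}. The missing step has been to pass from this
pointwise statement to a foliation; see~\cite{Hervik-McNutt} for the
conjecture in its later form.

A related problem comes from theories of gravity with higher curvature
terms. A metric is called universal if it solves the vacuum equations of all
such theories, up to a cosmological term~\cite{CGHP}. Hervik, Pravda and
Pravdov\'a showed that universal spacetimes have constant invariants, and
that they are Kundt if they are of Weyl type N or of dimension
four~\cite{HPP:III,HPP:four}. With M\'alek, they constructed examples of
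type II in every composite dimension and proved that there are none in
dimension five~\cite{HMPP}. This left open whether all universal spacetimes
are Kundt, and whether type II occurs in any prime dimension.

We answer these questions. Some steps parallel work of Cleyton and
Swann~\cite{CS}.
They compare the Levi-Civita connection with the minimal connection of a
$G$-structure, and let Schur's Lemma decide which components of the
intrinsic torsion and of the curvature can be present. An invariant
intrinsic torsion is parallel, and this leads them either to an
Ambrose-Singer manifold or to a summand of the tangent space carrying its
own part of the structure algebra. We apply their formalism, and their
splitting of curvature tensors, to the
structure defined by the stabiliser of the curvature and its derivatives.
Their Einstein metrics arise because a representation has no invariants in
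the trace-free symmetric two-tensors. For universal metrics we prove a
converse: the field equations force this condition on an associated
Ambrose-Singer manifold, after complexification.

Sections~\ref{sec:2} and~\ref{sec:3} collect what we need about metric
connections and orbits of the Lorentz group. In section~\ref{sec:4},
Theorem~\ref{thm:kundt} shows that a spacetime with an aligned null line at
every point is degenerate Kundt on a dense open set. The two forms of the
conjecture follow as Theorems~\ref{thm:csi} and~\ref{thm:deform}.
Section~\ref{sec:5} attaches an Ambrose-Singer manifold to each universal
spacetime, and Theorem~\ref{thm:irred} shows that it is isotropy
irreducible in the sense just described. These manifolds are listed in
Theorem~\ref{thm:universal}, and Corollary~\ref{cor:prime} settles the
question of prime dimensions. We do not determine which of the Kundt metrics
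with the permitted invariants are universal.

Spacetimes with two aligned null lines were studied by McNutt, Coley,
Wylleman and Hervik~\cite{MCWH}, and Proposition~\ref{prop:several} overlaps
with their work. The proof of local homogeneity in Theorem~\ref{thm:csi} is
Singer's argument~\cite{Singer}. For compact Riemannian manifolds, the link
between universality and isotropy irreducibility is due to
Bleecker~\cite{Bleecker}. The collapse along an abelian ideal in
Lemma~\ref{lem:unimodular} is a familiar device from the study of
homogeneous Einstein metrics and of Lie brackets~\cite{Wang-Ziller,Lauret}.

\section{Lorentzian Geometry and Metric Connections}
\label{sec:2}

Let $(M,g)$ be a connected smooth Lorentzian manifold of dimension
$n\geqslant3$, with Levi-Civita connection $\nabla$ and curvature
$R_{a,b}=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. Write $V$ for Minkowski space
and $G=O(V)$. We identify representations with their duals, and
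$\Lambda^2V$ with $\so(V)$ by $(a\wedge b)c=\ip acb-\ip bca$.

In an orthonormal frame at a point, the tensors $R,\nabla R,\dots,\nabla^jR$
form a vector
\begin{equation*}
  w^j\in W^j:=\bigoplus_{i=0}^jV^{\otimes(4+i)}.
\end{equation*}
The sequence $w=(w^j)$ is the \emph{curvature jet} at that point. For
$a\in V$ we put
$\iota_aw^{j+1}=(\nabla_aR,\dots,\nabla_a\nabla^jR)\in W^j$.

\begin{definition}
  A \emph{natural tensor} is a linear combination of contractions of tensor
  products of $g$, $g^{-1}$ and the $\nabla^iR$. A natural function is
  called an \emph{invariant}.
\end{definition}

By Weyl's first fundamental theorem, the natural tensors are exactly the
$G$-equivariant polynomial maps from the spaces $W^j$ to tensor powers
of~$V$. We allow complex coefficients when convenient.

Suppose that the frame bundle is reduced to a subgroup whose Lie algebra
$\lie h$ is non-degenerate for the trace form of $\so(V)$. There is then a
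unique connection $\Nt$ on the reduction such that
\begin{equation*}
  \xi:=\nabla-\Nt\in V\otimes\lie h^\perp.
\end{equation*}
As in~\cite{CS}, we call $\Nt$ the \emph{minimal connection} and $\xi$ the
\emph{intrinsic torsion}. The torsion of $\Nt$ is $T(a,b)=\xi_ba-\xi_ab$,
and its curvature $\Rt$ satisfies
\begin{equation}
  \label{eq:curv}
  R_{a,b}=\Rt_{a,b}+(\Nt_a\xi)_b-(\Nt_b\xi)_a+(\xi^2)_{a,b},
\end{equation}
where $(\xi^2)_{a,b}=[\xi_a,\xi_b]+\xi_{T(a,b)}$.

A manifold with a metric connection whose torsion and curvature are parallel
is an \emph{Ambrose-Singer manifold}. It is \emph{locally homogeneous}: any
two points have isometric neighbourhoods. Conversely, let $\lie h$ be a
subalgebra of $\so(V)$, and let $T\in\Lambda^2V\otimes V$ and
$\Rt\in\Lambda^2V\otimes\lie h$ be $\lie h$-invariant. Suppose that the
brackets
\begin{equation}
  \label{eq:model}
  [B,a]=Ba,\qquad [a,b]=-\Rt_{a,b}-T(a,b),
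\end{equation}
for $B\in\lie h$ and $a,b\in V$, make $\lie g=\lie h\oplus V$ a Lie algebra.
Then there is a germ of an analytic Ambrose-Singer manifold with torsion $T$
and curvature $\Rt$, see~\cite{Nomizu,Tricerri}. The construction is
independent of the signature, as is the following lemma of Nicolodi and
Tricerri~\cite{NT}.

\begin{lemma}\label{lem:model}
  Let $w$ be a curvature jet and let $\lie h$ be its stabiliser in
  $\so(V)$. Suppose that an $\lie h$-invariant tensor
  $\xi\in V\otimes\so(V)$ satisfies
  \begin{equation}
    \label{eq:hom}
    \iota_aw^{j+1}=\xi_a\cdot w^j\qquad\text{for all $a$ and $j$}.
  \end{equation}
  Then $w$ is the curvature jet of an Ambrose-Singer manifold with
  $T(a,b)=\xi_ba-\xi_ab$ and $\Rt=R-(\xi^2)$.
\end{lemma}

\begin{proof}
  Applying~\eqref{eq:hom} twice gives
  $\nabla^2_{a,b}w^j=(\xi_a\xi_b-\xi_{\xi_ab})\cdot w^j$. The Ricci
  identity now says that $\Rt_{a,b}$ annihilates $w^j$, so $\Rt$ takes
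  values in $\lie h$. The two Bianchi identities for $R$ become
  \begin{equation*}
    \mathfrak S\,\Rt_{a,b}c=\mathfrak S\,T(T(a,b),c),\qquad
    \mathfrak S\,\Rt_{T(a,b),c}=0,
  \end{equation*}
  where $\mathfrak S$ is the cyclic sum. With the invariance of $T$ and
  $\Rt$, these give the Jacobi identity for~\eqref{eq:model}. The resulting
  metric has curvature $R$ by~\eqref{eq:curv}. Its jet also
  satisfies~\eqref{eq:hom}, and so equals~$w$.
\end{proof}

\section{Closed Orbits and Aligned Null Lines}
\label{sec:3}

We next describe how much of a curvature jet is seen by the invariants. It
will be important to use the complex group $G_\bC=O(V_\bC)$, since the
stabiliser of a jet in $G_\bC$ can have more components than its stabiliser
in~$G$.

\subsection{Facts and Definitions}

We use three standard results on a tensor representation $W$ of $G$. They
may be found in~\cite{Popov-Vinberg}, in~\cite{Birkes,BHC} and
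in~\cite{RS}, respectively.

\begin{description}
\item[Fact 1] Invariant polynomials separate the closed $G_\bC$-orbits in
  $W_\bC$. A vector with closed orbit has a reductive stabiliser.
\item[Fact 2] For $v\in W$, the orbit $Gv$ is closed if and only if
  $G_\bC v$ is closed. The orbit $Gv$ is open in $G_\bC v\cap W$.
\item[Fact 3] Let $(\cdot,\cdot)$ be the Euclidean product on tensors
  obtained by changing the sign of the metric on a timelike line. If
  $(Bv,v)=0$ for each $B\in\so(V)$ that is symmetric for this product, then
  $Gv$ is closed.
\end{description}

For a reductive group, the fixed vectors in an orthogonal representation
form a non-degenerate subspace. We will use this without comment. Our first
lemma supplies natural tensors with prescribed behaviour near a closed
orbit.

\begin{lemma}\label{lem:cov}
  Suppose that $v\in W^j$ has closed orbit and stabiliser $H\subset G_\bC$.
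  Put $N=W^j_\bC/\so(V_\bC)v$. Let $U$ be a complex tensor representation
  and let $q\colon N\to U$ be an $H$-equivariant polynomial, homogeneous of
  degree $m\geqslant0$. Then there is a natural tensor $\Phi$ with
  \begin{equation*}
    \Phi(v+y)=q([y])+O(|y|^{m+1}).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\mathcal I$ be the ideal of the smooth closed subvariety $G_\bC v$.
  Then $\mathcal I^m/\mathcal I^{m+1}$ is the space of sections of the
  $m$-th symmetric power of the conormal bundle. As $G_\bC$ is reductive,
  the map
  \begin{equation*}
    (\mathcal I^m\otimes U)^{G_\bC}\longrightarrow
    (\mathcal I^m/\mathcal I^{m+1}\otimes U)^{G_\bC}=(S^mN^*\otimes U)^H
  \end{equation*}
  is onto.
\end{proof}

\subsection{Aligned Null Lines}

Let $\ell=\bR k$ and $\ell'=\bR k'$ be distinct null lines. The
\emph{boost} $b=k\wedge k'/\ip k{k'}$ acts as $-1$ on $\ell$, as $+1$ on
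$\ell'$ and as zero on their orthogonal complement. Its eigenvalues on
tensors are called \emph{weights}. The sum of the spaces of non-positive
weight depends only on $\ell$, since it is a term of the filtration induced
by $\ell\subset\ell^\perp\subset V$. The sum of the spaces of non-negative
weight is the corresponding subspace for~$\ell'$.

\begin{definition}
  The line $\ell$ is \emph{aligned} with a tensor, or with a jet, $v$ if
  $v$ has no components of positive weight. We write $\Al(v)$ for the set
  of aligned lines. A line is aligned at $x\in M$ if it is aligned with the
  whole curvature jet at~$x$.

  A metric is \emph{degenerate Kundt} if it has a smooth field $\ell=\bR k$
  of aligned null lines such that
  \begin{equation}
    \label{eq:kundt}
    \nabla_ak\in\ell\qquad\text{for all }a\in\ell^\perp.
  \end{equation}
\end{definition}

Condition~\eqref{eq:kundt} says that $k$ is geodesic and has no expansion,
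shear or twist. Equivalently, $\ell^\perp$ is tangent to a totally geodesic
foliation. The sets $\Al(w^j)$ are compact and decrease with $j$, so if
$\Al(w)$ is empty then $\Al(w^j)$ is empty for large~$j$. The first two parts
of the next lemma are a form of Hervik's alignment theorem~\cite{Hervik}.

\begin{lemma}\label{lem:align}
  Let $v\in W^j$.
  \begin{enumerate}[\upshape (i)]
  \item If $\Al(v)$ is empty, then $v$ has compact stabiliser in $G$ and
    closed orbit. This orbit is open in the set of real vectors with the
    same invariants as~$v$.
  \item If $\ell\in\Al(v)$, then the weight zero part
    $v_0=\lim_{t\to\infty}e^{tb}v$ has closed orbit.
  \item If $\Al(v)$ has more than one element and spans $V_1\subset V$, then
    $\so(V_1)v=0$ and $\Al(v)$ consists of all null lines in $V_1$. The same
    holds for jets of infinite order.
  \item If $Bv=0$ for some $B\in\so(V)$ with $\tr B^2>0$, then $\Al(v)$ has
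    more than one element.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Suppose that $g_m\to\infty$ in $G$ with $g_mv$ bounded. Write
  $g_m=u_me^{t_mb}u'_m$ with $u_m,u_m'$ in a maximal compact subgroup and
  $t_m\to\infty$. We may assume that $u'_m\to u'$. The components of
  $u'_mv$ of positive weight tend to zero, so $u'^{-1}\ell$ is aligned with
  $v$. This contradiction shows that the orbit map is proper. Since the set
  of null lines is compact, vectors near $v$ have no aligned line either,
  and so have closed orbits. If such a vector has the same invariants as
  $v$, it lies in $G_\bC v$ by Facts~1 and~2. Fact~2 now gives the last
  assertion.

  (ii) Choose the timelike line of Fact~3 in $\ell+\ell'$. The weight spaces
  are then orthogonal, and each symmetric $B$ is the sum of a multiple of
  $b$ and elements of weights $\pm1$. Hence $(Bv_0,v_0)=0$.

  (iii) If $\ell$ and $\ell'$ are both aligned, then $v$ has pure weight
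  zero, so $(k\wedge k')v=0$. These bivectors span $\Lambda^2V_1$. Every
  null line in $V_1$ is then an eigenline of a boost annihilating~$v$.

  (iv) The element $B$ has an eigenvalue with non-zero real part. It is
  therefore the sum of a non-zero multiple of a boost $b$ and a rotation
  commuting with $b$. The rotation has imaginary eigenvalues, so $Bv=0$
  implies $bv=0$.
\end{proof}

\section{Intrinsic Torsion and Kundt Spacetimes}
\label{sec:4}

Suppose that there is an aligned line at each point of $M$. No continuity in
the point is assumed, so we begin by finding a set on which the aligned
lines vary smoothly. Write $\lie h_x$ and $\lie h^j_x$ for the stabilisers
in $\so(T_xM)$ of $w$ and of $w^j$ at $x$, and let $V_1$ be the span of the
aligned lines.

\begin{lemma}\label{lem:regular}
  Each point of a dense open subset of $M$ has a neighbourhood on which, for
  some $j$,
  \begin{enumerate}[\upshape (i)]
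  \item $\lie h_x=\lie h^j_x$ and this algebra has constant dimension,
  \item $\Al(w)=\Al(w^j)$,
  \item $V_1$ is a smooth subbundle of $TM$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function $\dim\lie h_x=\min_j\dim\lie h^j_x$ is upper semi-continuous,
  so it is locally constant on a dense open set. At a point of this set
  choose $j$ with $\lie h_x=\lie h^j_x$. By semi-continuity the equality
  persists nearby, which gives~(i).

  The set $\Al(w)$ is a non-empty subset of $\Al(w^j)$. If the latter has
  more than one element, each of its lines is an eigenline of a boost in
  $\lie h^j_x=\lie h_x$, and so lies in $\Al(w)$. This proves~(ii).

  The map sending $v\in W^j$ to the span of $\Al(v)$ is semi-algebraic.
  Hence $W^j$ has a finite partition into embedded submanifolds on each of
  which the span has constant dimension and varies smoothly~\cite{BCR}. In a
  local frame, the preimages of these submanifolds under $w^j$ are locally
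  closed and cover the neighbourhood. The union of their interiors is
  therefore dense, and (iii) holds there.
\end{proof}

In the next two subsections we work on such a neighbourhood, and put
$d=\dim V_1$.

\subsection{One Aligned Line}

When $d=1$, we compare the aligned line with its parallel translate along a
geodesic orthogonal to it.

\begin{proposition}\label{prop:one}
  If $d=1$, then the field $\ell$ of aligned lines
  satisfies~\eqref{eq:kundt}.
\end{proposition}

\begin{proof}
  Let $a\in\ell_x^\perp$, and use a parallel frame along the geodesic
  $\exp_x(ta)$. We obtain smooth curves $v(t)=w^j(t)\in W^j$ and
  $\ell(t)=\bR k(t)$, with $\ell(t)$ aligned with $v(t)$. The $m$-th
  derivative of $v$ at $0$ is $(\nabla^mw^j)(a,\dots,a)$. The line $\ell(0)$
  is aligned with $\nabla^mw^j$ and with $a$, and hence with this
  contraction. So $v(t)$ differs by $O(t^\infty)$ from a vector with which
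  $\ell(0)$ is aligned. Here $O(t^\infty)$ means $O(t^m)$ for every~$m$.

  Suppose that $\dot k(0)\notin\ell(0)$. As $k(t)$ is null, $\dot k(0)$ is
  spacelike and
  \begin{equation*}
    \ip{k(0)}{k(t)}=-\tfrac12t^2|\dot k(0)|^2+O(t^3).
  \end{equation*}
  For small $t\ne0$ we may thus form the boost
  \begin{equation*}
    b(t)=\frac{k(0)\wedge k(t)}{\ip{k(0)}{k(t)}}=O(t^{-1}).
  \end{equation*}
  The projections to its weight spaces in $W^j$ are fixed polynomials in
  $b(t)$, so they are bounded by a power of $1/|t|$. The components of
  $v(t)$ of negative weight vanish, because $\ell(t)$ is aligned. Those of
  positive weight are $O(t^\infty)$, by the previous paragraph. Thus
  $b(t)v(t)=O(t^\infty)$.

  By Lemma~\ref{lem:regular}(i), the maps $B\mapsto Bv(t)$ have constant
  rank. The distance from $B$ to the kernel is therefore at most a fixed
  multiple of $|Bv(t)|$. So there are elements $B(t)=b(t)+O(t^\infty)$ with
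  $B(t)v(t)=0$. Now $\tr B(t)^2\to2$, and Lemma~\ref{lem:align}(iv) gives a
  second line aligned with $v(t)$. This contradicts
  Lemma~\ref{lem:regular}(ii).
\end{proof}

\subsection{Several Aligned Lines}

When $d\geqslant2$, the bundle $V_1$ is Lorentzian. With $V_2=V_1^\perp$ it
defines an $O(V_1)\times O(V_2)$-structure, whose intrinsic torsion has
values $\xi_a\in V_1\wedge V_2$.

\begin{lemma}\label{lem:invariant}
  The intrinsic torsion $\xi$ is invariant under $\so(V_1)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:align}(iii), $\so(V_1)$ annihilates $w$ at each point.
  The map $V_1\wedge V_2\to W^j$, $B\mapsto Bw^j$, is therefore
  $\so(V_1)$-equivariant. It is injective, because $\lie h^j_x$ preserves
  $\Al(w^j)$ and hence $V_1$. Consider the equation
  \begin{equation*}
    \iota_aw^{j+1}=\Nt_aw^j+\xi_a\cdot w^j.
  \end{equation*}
  The first term on the right is $\so(V_1)$-invariant, since the invariant
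  tensors form a $\Nt$-parallel subbundle. The second lies in a sum of
  non-trivial irreducible $\so(V_1)$-modules. So $\xi_a\cdot w^j$ is
  obtained from $\iota_aw^{j+1}$ by an equivariant projection. As $w^{j+1}$
  is invariant, the map $a\mapsto\xi_a\cdot w^j$ is equivariant, and so is
  $a\mapsto\xi_a$.
\end{proof}

\begin{proposition}\label{prop:several}
  If $d\geqslant2$, then the metric is locally degenerate Kundt.
\end{proposition}

\begin{proof}
  Every null line in $V_1$ is aligned, so we need only find a field of such
  lines satisfying~\eqref{eq:kundt}. The module $V_1\wedge V_2$ has no
  $\so(V_1)$-invariants, whence $\xi_a=0$ for $a\in V_2$.

  If $d=2$, let $\ell=\bR k$ be one of the two null line fields in $V_1$. It
  is parallel for $\Nt$. The element $\xi_k$ has the same weight as $k$, so
  it lies in $k\wedge V_2$ and $\xi_kk=0$. As $\ell^\perp=\ell\oplus V_2$,
  we obtain~\eqref{eq:kundt}.

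  If $d\geqslant3$, Schur's Lemma gives a section $\zeta$ of $V_2$ with
  $\xi_a=a\wedge\zeta$ for $a\in V_1$. Thus $V_2$ is tangent to a totally
  geodesic foliation, and $V_1$ to a totally umbilic one with mean curvature
  $\zeta$. For $a,b\in V_1$, equation~\eqref{eq:curv} shows that the
  component of $R_{a,b}$ in $V_1\wedge V_2$ is
  \begin{equation*}
    b\wedge\Nt_a\zeta-a\wedge\Nt_b\zeta.
  \end{equation*}
  This expression is an injective equivariant function of
  $\Nt\zeta|_{V_1}\in V_1\otimes V_2$. It is $\so(V_1)$-invariant, so
  $\Nt_a\zeta=0$ for $a\in V_1$. A pair of orthogonal foliations, one totally
  geodesic and the other umbilic with parallel mean curvature, makes the
  metric locally a warped product~\cite{Ponge-Reckziegel}. Hence
  $g=g_2+f^2g_1$, where $g_i$ is a metric on a leaf of $V_i$ and $f$ is a
  function on the leaf of $V_2$. The curvature of $g_1$ is
  $\so(V_1)$-invariant, so $g_1$ has constant curvature.

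  A Lorentzian space form is locally foliated by totally geodesic null
  hypersurfaces: in the flat or quadric model, take its intersections with a
  suitable one-parameter family of degenerate hyperplanes. Let $k$ be normal
  to such a foliation for $g_1$, and lift it to the product. For $a\in V_1$
  orthogonal to $k$ we have $\nabla_ak=\nabla^{g_1}_ak\in\bR k$, and for
  $a\in V_2$ we have $\nabla_ak=a(\log f)k$.
\end{proof}\subsection{Classification}

Lemma~\ref{lem:regular} and Propositions~\ref{prop:one}
and~\ref{prop:several} together prove:

\begin{theorem}\label{thm:kundt}
  Let $(M,g)$ be a Lorentzian manifold with an aligned null line at every
  point. Then $g$ is degenerate Kundt near each point of a dense open subset
  of~$M$.\qed
\end{theorem}

The first form of the conjecture of Coley, Hervik and Pelavas now follows.

\begin{theorem}\label{thm:csi}
  Let $(M^n,g)$, $n\geqslant3$, be a connected Lorentzian manifold whose
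  invariants are all constant. Then one of the following holds:
  \begin{enumerate}[\upshape (a)]
  \item no point has an aligned line, and $(M,g)$ is an Ambrose-Singer
    manifold with compact isotropy, so it is locally homogeneous,
  \item every point has an aligned line, and $g$ is degenerate Kundt near
    each point of a dense open subset.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:kundt} we may assume that some point has no aligned
  line. Choose $j$ so large that, at this point, $\Al(w^j)$ is empty and
  $w^j$ and $w^{j+1}$ have the same stabiliser $H\subset G$. By
  Lemma~\ref{lem:align}(i) and the connectedness of $M$, the values of
  $w^{j+1}$ at all points lie in one $G$-orbit. The frames in which
  $w^{j+1}$ takes a fixed value form an $H$-structure, and $H$ is compact.

  For its minimal connection we have $\Nt w^{j+1}=0$, so
  $\iota_aw^{j+1}=\xi_a\cdot w^j$. This equation determines
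  $\xi_a\in\lie h^\perp$. Thus $\xi$ is a constant $H$-invariant tensor in
  these frames, and $\Nt\xi=0$. Equation~\eqref{eq:curv} then gives
  $\Nt\Rt=0$.
\end{proof}

The second form concerns deformations.

\begin{theorem}\label{thm:deform}
  Let $g_t$, $0\leqslant t\leqslant1$, be a path of analytic Lorentzian
  metrics on $M$, continuous in the $C^\infty$ topology, along which every
  invariant is independent of $t$. Then one of the following holds:
  \begin{enumerate}[\upshape (a)]
  \item there is a point at which the germs of all the $g_t$ are isometric,
  \item $g_0$ is degenerate Kundt near each point of a dense open subset.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If (b) fails, there is a point $x$ at which $g_0$ has no aligned line. For
  large $j$, Lemma~\ref{lem:align}(i) shows that the jets $w^j(g_t)$ at $x$
  all lie in one orbit. For fixed $t$, the linear isometries taking
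  $w^j(g_0)$ to $w^j(g_t)$ form a decreasing sequence of non-empty compact
  sets. A common element identifies the whole jets. In normal coordinates it
  is an isometry of the analytic germs.
\end{proof}

\section{Universal Metrics and Isotropy Irreducibility}
\label{sec:5}

Each invariant $J$ has an Euler-Lagrange tensor $E_J\in S^2TM$, defined by
\begin{equation*}
  \frac d{dt}\Big|_{t=0}\int(J\vol)(g+t\kappa)=\int E_J\cdot\kappa\,\vol
\end{equation*}
for compactly supported $\kappa$. It is natural and divergence-free. We
write $E_J=F_J+\lambda_Jg^{-1}$ with $F_J$ trace-free.

\begin{definition}
  A metric is \emph{universal} if $F_J=0$ for every invariant~$J$.
\end{definition}

It is usual to require that all conserved natural symmetric two-tensors be
multiples of the metric~\cite{CGHP,HPP:III}. That condition implies ours, so
the restrictions found below hold for either definition. Taking $J$ to be the
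scalar curvature shows that universal metrics are Einstein.

\subsection{The Field Equations}

For a natural tensor $\Phi$, let $\Phi'(\kappa)$ denote its linearisation in
the direction $\kappa$. This is a linear differential operator in $\kappa$,
and we write $(\Phi')^*$ for its formal adjoint. The following result is due
to Hervik, Pravda and Pravdov\'a~\cite{HPP:III}.

\begin{lemma}\label{lem:csi}
  The invariants of a universal metric are constant.
\end{lemma}

\begin{proof}
  Each $\lambda_J$ is constant, since $E_J$ is divergence-free. For an
  invariant $I$ and a polynomial $f$,
  \begin{equation*}
    E_{f(I)}=\tfrac12f(I)g^{-1}+(I')^*\bigl(\dot f(I)\bigr).
  \end{equation*}
  Suppose that $I(x)\ne I(y)$. Choose $f$ so that $f-1$ vanishes to high
  order at $I(x)$ and $f$ vanishes to high order at $I(y)$. Then
  $\lambda_{f(I)}$ is $\frac12$ at $x$ and $0$ at $y$, a contradiction.
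\end{proof}

The next lemma says that the system $F_J=0$ is preserved by deformations in
the direction of a natural tensor.

\begin{lemma}\label{lem:second}
  Let $J$ be an invariant, let $\sigma$ be a natural trace-free symmetric
  two-tensor, and put $J_\sigma=E_J\cdot\sigma$. There is a linear
  differential operator $\mathcal D$ with natural coefficients such that,
  for every metric,
  \begin{equation}
    \label{eq:second}
    F_J'(\sigma)=F_{J_\sigma}+\mathcal DF_J.
  \end{equation}
\end{lemma}

\begin{proof}
  The variation of $\int J_\sigma\vol$ in the direction $\kappa$ is
  \begin{equation*}
    \int(E_J\vol)'(\kappa)\cdot\sigma+\int E_J\cdot\sigma'(\kappa)\vol.
  \end{equation*}
  The second variation of $\int J\vol$ is symmetric, so $\kappa$ and
  $\sigma$ may be exchanged in the first integral. Since $\sigma$ is
  trace-free,
  \begin{equation*}
    (E_J\vol)'(\sigma)=\bigl(F_J'(\sigma)+\lambda_J'(\sigma)g^{-1}
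    -\lambda_J\sigma^\sharp\bigr)\vol,
  \end{equation*}
  where $\sigma^\sharp$ is $\sigma$ with its indices raised. Differentiating
  the identity $g^{-1}\cdot\sigma=0$ gives
  $g^{-1}\cdot\sigma'(\kappa)=\sigma^\sharp\cdot\kappa$. The terms in
  $\lambda_J\sigma^\sharp$ thus cancel, and
  \begin{equation*}
    E_{J_\sigma}=F_J'(\sigma)+(\sigma')^*F_J+\lambda_J'(\sigma)g^{-1}.
  \end{equation*}
  Now take trace-free parts, noting that the trace of $F_J'(\sigma)$ is
  $-F_J\cdot\sigma$.
\end{proof}

\subsection{Ambrose-Singer Backgrounds}

\begin{definition}
  If there is an aligned line at $x\in M$, a \emph{background} at $x$ is the
  weight zero part of the curvature jet with respect to such a line. If
  there is none, the background is the curvature jet itself.
\end{definition}

Let $w$ be a background. By Lemma~\ref{lem:align}, $w^j$ has closed orbit
for all large $j$. The stabilisers of the $w^j$ in $G_\bC$ form a descending
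chain of algebraic groups, so for large $j$ they equal the stabiliser $H$ of
$w$. This group is reductive and stable under complex conjugation. From now
on $\lie h$ denotes its Lie algebra.

A background is the curvature jet of a smooth metric $g_0$ at a point $o$.
Indeed, the Taylor coefficients of a metric in normal coordinates are
polynomials in its curvature jet. They therefore converge under the boosts
$e^{tb}$, and Borel's lemma realises the limit. Any natural tensor that
vanishes on $M$ vanishes to infinite order at $o$ for $g_0$, because its
covariant derivatives are again equivariant polynomials.

\begin{proposition}\label{prop:background}
  A background of a universal Lorentzian metric is the curvature jet of a
  universal Ambrose-Singer manifold whose tensor $\xi$ is $H$-invariant.
\end{proposition}

\begin{proof}
  Take $j$ large, put $N=W^j_\bC/\so(V_\bC)w^j$, and consider the
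  $H$-equivariant map
  \begin{equation*}
    \phi\colon V_\bC\to N,\qquad\phi(a)=[\iota_aw^{j+1}].
  \end{equation*}
  Let $K$ be its kernel. We claim that $K=V_\bC$.

  In normal coordinates $y$ for $g_0$ and a radially parallel frame, the
  curvature jet of order $j$ is $w^j+\iota_yw^{j+1}+O(|y|^2)$. The image of
  $\phi$ has an invariant complement in $N$. Lemma~\ref{lem:cov} therefore
  gives the following: for each $H$-equivariant quadratic map $q$ from
  $V_\bC/K$ to a tensor representation, there is a natural tensor equal to
  $q(y)+O(|y|^3)$ on $g_0$. By Lemma~\ref{lem:csi}, the invariants of $g_0$
  are constant to infinite order at $o$. So $V_\bC/K$ has no non-zero
  invariant quadratic form.

  Write $K^\perp=(K\cap K^\perp)\oplus K'$ with $K'$ invariant. Then $K'$ is
  non-degenerate, and the squared length of the orthogonal projection to
  $K'$ is an invariant quadratic form on $V_\bC/K$. Hence $K'=0$ and
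  $K^\perp$ is totally null. It is also the complexification of a real
  subspace. If the claim fails, we thus have $K^\perp=\bC k$ for a real null
  vector $k$. Let $l$ span an invariant complement to $K$, with
  $\ip kl=1$. The tensor $k\otimes l$ is $H$-invariant. So is the quadratic
  form $\ip ll\ip ky^2$ on $V_\bC/K$, whence $l$ is null. We obtain a natural
  trace-free tensor $\sigma$ with
  \begin{equation*}
    \sigma=\ip ky^2\,l\otimes l+O(|y|^3).
  \end{equation*}
  At $o$ the variation of the Ricci tensor in this direction is
  \begin{equation*}
    \tfrac12\bigl(\partial^c\partial_a\sigma_{bc}
    +\partial^c\partial_b\sigma_{ac}-\partial^c\partial_c\sigma_{ab}
    -\partial_a\partial_b\sigma^c_c\bigr)=k_al_b+k_bl_a.
  \end{equation*}
  This is not a multiple of the metric, as $n\geqslant3$. But
  $F_{\scal}$ is minus the trace-free Ricci tensor, and~\eqref{eq:second}
  shows that $F'_{\scal}(\sigma)$ vanishes at $o$. This contradiction proves
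  the claim.

  For each $a$ there is now a unique $\xi_a\in\lie h^\perp$ with
  $\iota_aw^{j+1}=\xi_a\cdot w^j$. By uniqueness, $\xi$ is real,
  $H$-invariant and independent of the large integer $j$.
  Lemma~\ref{lem:model} supplies the Ambrose-Singer manifold. Its tensors
  $F_J$ vanish at one point, and hence everywhere.
\end{proof}

\subsection{Invariant Metrics}

In this subsection the signature is arbitrary. We assume that $g$ is a
universal Ambrose-Singer metric as in Lemma~\ref{lem:model}, that $w^j$ has
closed orbit for large $j$, and that $\xi$ is invariant under the stabiliser
$H\subset G_\bC$ of $w$. All vector spaces are complexified, and we drop the
subscript $\bC$. The group $H$ acts by automorphisms on the Lie algebra
$\lie g=\lie h\oplus V$ of~\eqref{eq:model}.

Let $S=(S^2V^*)^H$, and let $S^\times$ be its set of non-degenerate
elements. A real $\gamma\in S^\times$ extends by parallel transport to a
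metric for which $\Nt$ is again an Ambrose-Singer connection. Its
Levi-Civita connection is $\Nt+\xi^\gamma$, where $\xi^\gamma$ is determined
algebraically by $\gamma$ and $T$. Each natural tensor of $\gamma$ is
therefore $\Nt$-parallel, and is given by a $GL(V)$-equivariant polynomial
in $\gamma$, $\gamma^{-1}$, $T$ and $\Rt$. We use the same formula for
complex $\gamma$. Rational identities proved for real $\gamma$ near $g$ then
hold on all of $S^\times$. The formula may be evaluated using any
$H$-invariant complement to $\lie h$ in $\lie g$, since a change of
complement only changes the choice of Ambrose-Singer connection.

\begin{lemma}\label{lem:all}
  We have $F_J(\gamma)=0$ for all $J$ and all $\gamma\in S^\times$. In
  particular, every $\gamma\in S^\times$ is Einstein.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:cov} with $m=0$, there are natural trace-free tensors
  $\sigma_1,\dots,\sigma_s$ whose values at $g$ span the trace-free part of
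  $S$. The vector fields $\gamma\mapsto\sigma_i(\gamma)$ and
  $\gamma\mapsto\gamma$ on $S^\times$ thus span the tangent space at~$g$.

  Let $\mathcal I$ be the ideal generated by the components of all the $F_J$
  in the ring of holomorphic germs at $g\in S^\times$. It is a proper ideal,
  as $g$ is universal. The operator $\mathcal D$ of~\eqref{eq:second} acts
  algebraically on $\Nt$-parallel tensors, so $\mathcal I$ is stable under
  differentiation along each $\sigma_i$. It is also stable under the field
  $\gamma\mapsto\gamma$, because each $J$ is a sum of invariants that are
  homogeneous under scaling. Hence all derivatives of elements of
  $\mathcal I$ vanish at $g$, and $\mathcal I=0$. The $F_J$ are rational
  functions, so they vanish on~$S^\times$.
\end{proof}

Define $\nu(X)=\tr\ad X$ for $X\in\lie g$. This form is $H$-invariant, and it
vanishes on $\lie h$ and on $[\lie g,\lie g]$.

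\begin{lemma}\label{lem:modular}
  The Lie algebra $\lie g$ is unimodular: $\nu=0$.
\end{lemma}

\begin{proof}
  Suppose not, and put $V_0=V\cap\ker\nu$. The metric may be changed freely
  on the non-degenerate subspace $V^H$, so $\nu$ is non-null for a dense set
  of elements of $S^\times$. Such an element has the form
  $\alpha^2+\gamma_0$, where $\alpha$ is a multiple of $\nu$ and $\gamma_0$
  is a metric on $V_0$. Let $e\in V^H$ be orthogonal to $V_0$ with
  $\alpha(e)=1$, and let $D$ be the endomorphism of
  $V_0=\ker\nu/\lie h$ induced by $\ad e$. Then $\tr D=\nu(e)\ne0$.

  Let $\gamma$ be any $H$-invariant metric on $V_0$, and consider
  $g_t=\alpha^2+\exp(2t)\gamma$. Rescale $V_0$ so as to keep this metric
  fixed. As $t\to\infty$, the curvature $\Rt$ and the restriction of $T$ to
  $V_0$ tend to zero. The natural tensors of $g_t$ therefore converge to
  those of the left-invariant metric $\alpha^2+\gamma$ on the semi-direct
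  product $\bC e\ltimes_DV_0$, with $V_0$ abelian. This limit is Einstein by
  Lemma~\ref{lem:all}. Write $D^*$ for the $\gamma$-adjoint of $D$ and
  $D_+=\frac12(D+D^*)$. The Ricci tensor of the limit is $-\tr D_+^2$ on $e$
  and $\frac12[D,D^*]-(\tr D)D_+$ on $V_0$, so
  \begin{equation}
    \label{eq:einstein}
    \tfrac12[D,D^*]-(\tr D)D_+=-(\tr D_+^2)\,\mathrm{Id}.
  \end{equation}
  Taking traces shows that $\tr DD^*$ is independent of $\gamma$. Its
  derivative in the direction of an invariant symmetric endomorphism
  $\kappa$ is $\tr([D,D^*]\kappa)$. As $[D,D^*]$ is itself invariant and
  symmetric, it must vanish. Now~\eqref{eq:einstein} gives
  $D_+=c\,\mathrm{Id}$ with $c\ne0$, and the limit has constant curvature
  $-c^2$.

  Take $\gamma=\gamma_0$. Let $\Delta$ act on each generalised eigenspace of
  $c^{-1}\ad e$ in $\lie g$ by the real part of the eigenvalue. Then $\Delta$
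  is a derivation that commutes with $H$ and vanishes on
  $\lie h\oplus\bC e$. On $V_0$ it induces the identity plus a skew-symmetric
  map, since $c^{-1}D$ has this form. The automorphism $\exp(t\Delta)$ thus
  pulls $\alpha^2+\gamma_0$ back to $g_t$, and the invariants of $g_t$ are
  independent of $t$. So $\alpha^2+\gamma_0$ has the same invariants as a
  space of constant curvature.

  By density the same is true of $g$. Since $w^j$ has closed orbit, Fact~1
  shows that $g$ has constant curvature. But then $H=G_\bC$, which fixes no
  non-zero~$\nu$.
\end{proof}

\begin{lemma}\label{lem:unimodular}
  Every invariant is constant along each curve in $S^\times$ of constant
  determinant. Moreover, either $g$ is flat or $\lie g$ is semi-simple.
\end{lemma}

\begin{proof}
  Let $I$ be an invariant and let $\kappa\in S$ be trace-free for $\gamma$.
  Integration by parts gives
  $I'(\kappa)=E_I\cdot\kappa+\operatorname{div}Z$, where $Z$ is built from
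  $\kappa$, natural tensors and their covariant derivatives. Thus $Z$ is
  $\Nt$-parallel, and its divergence is $\pm\tr T(Z,\cdot)=\mp\nu(Z)=0$. Also
  $E_I\cdot\kappa=0$ by Lemma~\ref{lem:all}. This proves the first
  assertion.

  If $\lie g$ is not semi-simple, the last non-zero term of the derived
  series of its radical is an $H$-invariant abelian ideal $\lie a$. The ideal
  $\lie a\cap\lie h$ of $\lie h$ acts on the completely reducible module $V$
  by nilpotent maps, so it is zero. We may therefore use an invariant
  complement $\lie a\oplus\lie b$ to $\lie h$. Put $p=\dim\lie a>0$ and
  $q=\dim\lie b$, and let $A_t$ act as $t^q$ on $\lie a$ and as $t^{-p}$ on
  $\lie b$. Then $\det A_t=1$, so the metrics $A_t^*g$ all have the same
  invariants. These are the invariants of the triple
  $(g,A_tT,A_t\Rt)$. The only brackets that can be non-zero on
  $\lie a\oplus\lie b$ are
  \begin{equation*}
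    \lie b\times\lie b\to\lie b,\quad \lie b\times\lie b\to\lie a,\quad
    \lie b\times\lie a\to\lie a,\quad \lie b\times\lie b\to\lie h,
  \end{equation*}
  and $A_t$ multiplies them by $t^p$, $t^{2p+q}$, $t^p$ and $t^{2p}$,
  respectively. Letting $t\to0$, we see that $g$ has the invariants of flat
  space. By Fact~1 it is flat.
\end{proof}

\begin{theorem}\label{thm:irred}
  Let $g$ be a universal Ambrose-Singer metric satisfying the assumptions of
  this subsection. Then
  \begin{equation*}
    (S^2_0V)^H=\{0\}.
  \end{equation*}
  If $g$ is not flat, then $\lie g$ is semi-simple and $g$ is induced by a
  multiple of its Killing form.
\end{theorem}

\begin{proof}
  If $g$ is flat, then $H=G_\bC$ and there is nothing to prove. Otherwise
  $\lie g$ is semi-simple. As $H$ is reductive, $(\lie g,\lie h)$ is the
  complexification of a pair of compact Lie algebras. Identify $V$ with the
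  orthogonal complement of $\lie h$ for the Killing form $B$, and let
  $\beta\in S^\times$ be the restriction of $-B$. On the compact form this is
  a normal homogeneous metric, so $\scal(\beta)>0$.

  Suppose that $\dim S>1$. The trace form is non-degenerate on the invariant
  trace-free $\beta$-symmetric endomorphisms, so one of them is not
  nilpotent. Its generalised eigenspaces give an invariant orthogonal
  splitting $V=V'\oplus V''$, with dimensions $p,q>0$. For a unimodular
  algebra and a $\gamma$-orthonormal basis $(e_i)$,
  \begin{equation*}
    \scal(\gamma)=-\tfrac12\sum_iB(e_i,e_i)
    -\tfrac14\sum_{i,j}\gamma([e_i,e_j]_V,[e_i,e_j]_V),
  \end{equation*}
  see~\cite[Chapter~7]{Besse}. For
  $\gamma=t^q\beta|_{V'}+t^{-p}\beta|_{V''}$ this is a linear combination of
  $t^{-q}$, $t^p$, $t^{-p-2q}$ and $t^{2p+q}$. It is constant by
  Lemma~\ref{lem:unimodular}, and so it is zero. This contradicts
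  $\scal(\beta)>0$. Hence $S=\bC\beta$.
\end{proof}

\begin{remark}
  In Riemannian signature all orbits are closed, and $H$ is the
  complexification of the real stabiliser. Lemma~\ref{lem:csi}, the proof of
  Theorem~\ref{thm:csi} and Theorem~\ref{thm:irred} then show that a
  universal metric is locally homogeneous with irreducible local isotropy
  group. No compactness or completeness is needed.
\end{remark}

\subsection{Classification}

We return to Lorentzian signature. Write $L^d(c)$ and $\Sigma^d(c)$ for the
Lorentzian and Riemannian space forms of dimension $d$ and sectional
curvature~$c$.

\begin{theorem}\label{thm:universal}
  Let $(M^n,g)$, $n\geqslant3$, be a connected universal Lorentzian
  manifold. Then:
  \begin{enumerate}[\upshape (a)]
  \item every point has an aligned null line, and $g$ is degenerate Kundt
    near each point of a dense open subset,
  \item there is a factorisation $n=dr$ with $d\geqslant2$, and a real
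    number $c$, non-zero if $r>1$, such that every background of $g$ is the
    curvature jet of
    \begin{equation}
      \label{eq:product}
      L^d(c)\times\underbrace{\Sigma^d(c)\times\dots\times\Sigma^d(c)}_{r-1}.
    \end{equation}
    In particular, $g$ has the same invariants as this product.
  \end{enumerate}
  Conversely, each product~\eqref{eq:product} is universal.
\end{theorem}

\begin{proof}
  Let $w$ be a background at $x$. If $w=0$, then $x$ has an aligned line and
  $w$ is as in (b), with $r=1$ and $c=0$. So assume that $w\ne0$. By
  Proposition~\ref{prop:background} and Theorem~\ref{thm:irred}, $V_\bC$ has
  no proper non-zero subspace that is non-degenerate and $H$-invariant.

  The space of vectors fixed by $\lie h$ is non-degenerate and
  $H$-invariant, so it is zero unless $\lie h=0$. If $\lie h=0$, then $g$ is
  a multiple of the Killing form of the semi-simple algebra
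  $\lie g=V_\bC$. The maps $\ad X$ then preserve $g$ and $T$, and $\Rt=0$. So
  they annihilate $w$, which contradicts $\lie h=0$. Thus $\lie h$ fixes no
  non-zero vector. A compact connected subgroup of $G$ fixes a timelike
  vector, so the real stabiliser of $w$ is not compact. By
  Lemma~\ref{lem:align}(i) there is an aligned line at $x$. Part~(a) now
  follows from Theorem~\ref{thm:kundt}.

  The background has weight zero, so $\Al(w)$ has at least two elements. Let
  $V_1\subset V_\bC$ be their complex span, of dimension $d\geqslant2$. The
  algebra $\lie h$ is the complexification of the real stabiliser, so it
  preserves $V_1$. By Lemma~\ref{lem:align}(iii) it contains $\so(V_1)$.

  Let $U$ be an image of $V_1$ under $H$. It is non-degenerate and
  $\lie h$-invariant. Invariance under $\so(V_1)$ gives
  $U=(U\cap V_1)\oplus(U\cap V_1^\perp)$, and $U\cap V_1$ is a non-degenerate
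  submodule of $V_1$. Hence $U$ is equal or orthogonal to $V_1$. The distinct
  images $V_1,\dots,V_r$ are therefore mutually orthogonal, and their sum is
  non-degenerate and $H$-invariant. It follows that
  \begin{equation*}
    V_\bC=V_1\oplus\dots\oplus V_r,\qquad
    \lie h=\so(V_1)\oplus\dots\oplus\so(V_r).
  \end{equation*}
  Complex conjugation permutes the $V_i$ and preserves $V_1$. The real points
  of $V_1^\perp$ form a positive definite space, so no other $V_i$ can be
  orthogonal to its conjugate. Thus all the $V_i$ are real.

  The intrinsic torsion of the background is an $\lie h$-invariant element
  of
  \begin{equation*}
    V_\bC\otimes\lie h^\perp=\bigoplus_{m}\bigoplus_{i<j}
    V_m\otimes V_i\otimes V_j.
  \end{equation*}
  In each summand one of $V_i$ and $V_j$ occurs exactly once, so there are no
  invariants. Hence $\xi=0$, the derivatives of the curvature vanish, and
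  $R=\Rt$ is an algebraic curvature tensor with values in $\lie h$. Such a
  tensor is a sum of algebraic curvature tensors of the separate
  summands~\cite[\S4]{CS}. Being $\lie h$-invariant, it has constant
  curvature on each $V_i$. The constants agree, because $H$ permutes the
  $V_i$ transitively, and they are non-zero because $w\ne0$. So $w$ is the jet
  of~\eqref{eq:product}.

  The invariants of $g$ are constant, so by Fact~1 all backgrounds lie in one
  complex orbit. This orbit determines $d$ and $c$, since
  $\dim\lie h=n(d-1)/2$ and $\scal=n(d-1)c$. This proves~(b).

  Conversely, the jet of~\eqref{eq:product} is fixed by $O(d,\bC)^r$ and by
  the permutations of the complexified factors. The group they generate has
  no invariants in $S^2_0V_\bC$, so every $F_J$ vanishes.
\end{proof}

A Weyl tensor with an aligned line is of type II or D when its weight zero
part is non-zero, and of type III, N or O otherwise. The
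product~\eqref{eq:product} is Einstein, and it has constant curvature only
when $r=1$. It is Ricci-flat only when it is flat. We conclude:

\begin{corollary}\label{cor:prime}
  Let $n\geqslant3$.
  \begin{enumerate}[\upshape (a)]
  \item There is a universal spacetime of dimension $n$ and Weyl type II or
    D if and only if $n$ is not a prime.
  \item If $n$ is prime, every universal spacetime of dimension $n$ has Weyl
    type III, N or O at each point, and has the invariants of a space form.
  \item Every Ricci-flat universal spacetime has the invariants of Minkowski
    space.\qed
  \end{enumerate}
\end{corollary}

\end{document}
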